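\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand\OO{\mathscr{O}}
\newcommand\calA{\mathcal{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\calH{\mathcal{H}}
\newcommand\calL{\mathcal{L}}
\newcommand\calN{\mathcal{N}}
\newcommand\HH{\mathbb{H}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Fp{\mathbb{F}_p}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\mm{\mathfrak{m}}
\newcommand\Sb{\bar\Sigma}
\newcommand\dlog{\mathop{d\log}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hig}{Hig}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\im}{im}
\renewcommand\theenumi{\roman{enumi}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
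\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The logarithmic de Rham--Higgs comparison in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to S$ be an integral smooth morphism of log schemes of
characteristic $p$, with a lifting of $X'$ modulo $p^2$. Schepler
identified the de Rham complex of a connection of level $\ell<p$ with
the Higgs complex of its Cartier transform in degrees less than
$p-\ell$. We show that, in all degrees and at all levels, the first
complex is the twist of the second by a canonical invertible module
over a Koszul algebra. For $\ell<p$ we deduce the exact range of the
untwisted comparison. It consists of $p^r-\ell$ consecutive degrees,
where $1\le r\le\infty$ is the position of the first nonzero term in a
sequence of obstruction classes. For $\ell\ge1$ every value of $r$
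occurs. For projective space with a smooth divisor of degree prime to
$p$, we compute $r$ from the Jacobian ideal.
\end{abstract}

\maketitle

\section{Introduction}

On a complex projective manifold, a flat bundle and the corresponding
Higgs bundle have the same cohomology \cite{simpson}. The prototype of
such a statement in characteristic $p$ is due to Deligne and Illusie
\cite{DI}: a lifting of a smooth variety modulo $p^2$ decomposes its de
Rham complex in degrees less than $p$. Ogus and Vologodsky \cite{OV}
introduced coefficients, and Schepler \cite{Sch} carried their theory
over to log schemes.

To recall Schepler's theorem, let $X\to S$ be an integral smooth
morphism of fine log schemes of relative dimension $d$, let $X\to X'$
be its exact relative Frobenius, and fix a lifting of $X'\to S$ modulo
$p^2$. The Cartier transform takes a module $E$ with integrable
connection, nilpotent of level at most $\ell<p$, to a Higgs module $E'$
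over Lorenzon's indexed algebra $\calB_{X/S}$ \cite{lorenzon}. It is an
equivalence, and it extends to all levels once the $p$-curvature and
the Higgs field are given divided powers. Other constructions are
given in \cite{fersi, terentiuk}. The de Rham complex of $E$ and the
Higgs complex of $E'$ are related by an isomorphism
\begin{equation}\label{eq:sch}
  \tau_{\le m}\DR(E)\simeq\tau_{\le m}\Hig(E')
\end{equation}
for $m=p-\ell-1$ \cite[Theorem 5.1]{Sch}. This compares the whole
complexes only if $\ell+d<p$, and it says nothing if $\ell\ge p$.

More is now known for constant coefficients. Achinger and Suh \cite{AS}
decomposed truncations which do not start in degree zero. By work of
Drinfeld and Bhatt--Lurie \cite{BL}, any $p$ consecutive degrees
decompose; see also \cite{LM, ogus}. Petrov computed the obstruction in
degree $p$ and showed that it can be nonzero \cite{petrov1}, and he
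decomposed the whole complex for quasi-$F$-split varieties
\cite{petrov2}. With coefficients, and for divisors with normal
crossings, Zhang \cite{zhang} obtained the comparison in any two
consecutive degrees if $\ell\le p-3$. He obtained it in all degrees if
$\Omega^1$ is a direct sum of bundles of rank less than $p-\ell$. He
asked whether it holds in any $p-\ell$ consecutive degrees, and under
what conditions no truncation is needed \cite[Question 1.1]{zhang}.

We compare the two complexes with no bound on the degree, the dimension
or the level. Let $T$ be the tangent sheaf of $X'/S$, let
$\omega=\Omega^d_{X'/S}$, and put
\[ R=\Gamma_\cdot T/\Gamma_{>\ell}T,\qquad
   A=R\otimes^L_{S^\cdot T}\OO_{X'}. \]
Then $\Hig(E')\simeq E'\otimes^L_RA\otimes\omega[-d]$. Our first result
(Theorem \ref{thm:all}) is that there is a canonical invertible
$A$-module $\Lambda$ such that
\[ \DR(E)\simeq E'\otimes^L_R\Lambda\otimes\omega[-d] \]
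for every $E$ of level at most $\ell$.

For $\ell<p$, this determines exactly how far \eqref{eq:sch} extends on
any given $X$. Put
\[ Z_i=\im\bigl(S^\ell T\otimes\wedge^iT\to
   S^{\ell+1}T\otimes\wedge^{i-1}T\bigr). \]
We construct classes
\[ c_r\in H^{p^r-\ell+1}(X',Z_{p^r-\ell}),\qquad r=1,2,\dots, \]
each defined without indeterminacy when the earlier ones vanish. Let
the \emph{height} $r_\ell$ be the least $r$ with $c_r\ne0$, or $\infty$
if there is none. Our second result (Theorem \ref{thm:range}) is that
\eqref{eq:sch} holds for all $E$ of level at most $\ell$ \emph{if and
only if}
\[ \ell+m<p^{r_\ell}, \]
and that it then holds for every truncation $\tau_{[a,a+m]}$. So if
Schepler's range can be improved by one degree, it can be improved to
$p^2-\ell-1$. If that can be improved by one degree, it can be improved
to $p^3-\ell-1$, and so on. This answers both parts of Zhang's question
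for the full complexes without exponential twist. On a proper variety,
the untruncated comparison for all $E$ is equivalent to a single
equality of dimensions (Corollary \ref{cor:num}).

We then compute heights. For $1\le\ell<p$, every finite value
$r_\ell=r$ occurs, already in the smallest possible relative dimension
$p^r-\ell$ (Theorem \ref{thm:values}). If $X$ is $\mathbb{P}^n$ with
the log structure of a smooth hypersurface $f=0$ of degree prime to
$p$, then the comparison holds in all degrees precisely when
\[ \frac{\tilde f(y)^p-\tilde f^\sigma(y^p)}{p}\in
  \Bigl(\frac{\partial f}{\partial y_0},\dots,
  \frac{\partial f}{\partial y_n}\Bigr)^{\ell}. \]
Otherwise \eqref{eq:sch} fails for $m=p-\ell$ (Theorem \ref{thm:hyp}).

Arinkin, C\u ald\u araru and Hablicsek \cite{ACH} interpreted the de
Rham complex of a smooth scheme as a line bundle on the derived
self-intersection of the zero section of the cotangent bundle. We
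borrow this idea: $\Lambda$ is a logarithmic analogue in which one copy
of the zero section is thickened. We build it from the local splitting
modules of \cite{OV, Sch}. These can be glued by Artin--Hasse
exponentials, which refine the exponential gluing of \cite{LSZ}.
Hence the structure group of $\Lambda$ reduces to a group of
$p$-typical Witt vectors, and this is why only powers of $p$ appear.

Section 2 develops the obstruction theory for such modules. Section 3
constructs $\Lambda$ and proves the formula for $\DR(E)$. Section 4
determines the range of the untwisted comparison, and Section 5
computes heights. Our examples of finite height greater than one are
families over a base of positive dimension, and they require
$\ell\ge1$. It would be interesting to realize the same heights on
projective varieties over a field.

\section{Twisted Koszul Complexes}

In this section $Y$ is a scheme of characteristic $p$, $T$ is a locally
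free $\OO_Y$-module of rank $d\ge1$, and $\ell\ge0$. Sheaves are taken
on the \'etale site, and unadorned tensor products are over
$\OO=\OO_Y$. A simplicial abelian sheaf is also regarded as a complex
in degrees $\le0$.

\subsection{Koszul and Bar Complexes}

Let $\Sigma=S^\cdot T$, with augmentation ideal $\mm$, and let
$R=\Gamma_\cdot T/\Gamma_{>\ell}T$. This is a $\Sigma$-algebra, equal
to $\Sigma/\mm^{\ell+1}$ if $\ell<p$. We give $T$ \emph{weight} one.
For a graded object $G$ we write $G(w)$ for its part of weight $w$, and
$G^{\le w}$ for its quotient by the parts of larger weight.

For a $\Sigma$-module $G$, let $K(G)=G\otimes\wedge^\cdot T$ be the
Koszul complex, placed in degrees $[-d,0]$. The Higgs complex of $G$ is
$K(G)\otimes\omega[-d]$, where $\omega=\wedge^d\check T$.

The bar construction $n\mapsto R\otimes\Sigma^{\otimes n}$ is a
simplicial graded $R$-algebra. Its faces multiply adjacent factors or
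apply the augmentation to the last one. Both it and $K(R)$ compute
$R\otimes^L_\Sigma\OO$, and $t\mapsto1\otimes t$ extends by the shuffle
product to a multiplicative quasi-isomorphism from $K(R)$ to it. Put
\[ A_n=(R\otimes\Sigma^{\otimes n})^{\le\ell+d}. \]
Since $K(R)$ has weights at most $\ell+d$, the map $K(R)\to A$ is still
a quasi-isomorphism.

Suppose $\ell<p$. In each positive weight $K(\Sigma)$ is an exact
complex of vector bundles. Therefore $A(0)=\OO$, $A(w)$ is acyclic for
$0<w\le\ell$, and
\begin{equation}\label{eq:Z}
  A(\ell+i)\simeq Z_i[i]\qquad(i\ge1),
\end{equation}
with $Z_i$ as in the introduction. The sheaf $Z_i$ is locally free, and
it vanishes for $i>d$. In particular $A$ is the direct sum of its
shifted cohomology sheaves, and $A^{\le\ell+m}\simeq\tau_{\ge-m}A$.

\subsection{$p$-typical Units}

Let $B$ be a commutative $\ZZ_{(p)}$-algebra, graded by finitely many
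nonnegative weights, and put $U(B)=1+\bigoplus_{w>0}B(w)$. Let
$\AH(z)=\exp(\sum_{k\ge0}z^{p^k}/p^k)\in\ZZ_{(p)}[[z]]$ be the
Artin--Hasse exponential. By induction on the weight, each element of
$U(B)$ is uniquely a product $\prod_{w\ge1}\AH(b_w)$ with
$b_w\in B(w)$. Let $W(B)$ be the set of products in which only
$w=1,p,p^2,\dots$ occur. The next lemma is Cartier's $p$-typical
decomposition in graded form.

\begin{lemma}\label{lem:typ}
Omitting the other factors defines a natural idempotent endomorphism of
the group $U(B)$, with image $W(B)$. For $t\in T$, the element
$\exp(t)=\sum_jt^{[j]}$ lies in $W(R)$.
\end{lemma}

\begin{proof}
Both assertions may be checked in universal examples, which are torsion
free. There the operation keeps the components of $\log u$ whose weight
is a power of $p$ and discards the others, so it is a homomorphism. It
fixes $\exp(t)$, whose logarithm has weight one.
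\end{proof}

\subsection{Torsors and Obstruction Classes}

Let $G$ be a simplicial abelian sheaf. By a \emph{$G$-torsor} we mean a
simplicial sheaf $P$ with a free action of $G$ such that $P/G$ has
contractible stalks. A principal bundle over a contractible simplicial
set is trivial \cite[\S21]{may}, so $P\simeq G\times P/G$ on stalks.
Let $\tilde G$ be the quotient of $\ZZ[P]\oplus G$ by the relations
$[gx]=[x]+g$. There is an exact sequence
\[ 0\to G\to\tilde G\to\ZZ[P/G]\to0, \]
and $\ZZ[P/G]\to\ZZ$ is a quasi-isomorphism. The boundary of $1$ is a
class $[P]\in\HH^1(Y,G)$, compatible with extension of the structure
group.

For a $W(A)$-torsor $P$, put
\[ \Lambda_P=\ZZ[P]\otimes_{\ZZ[W(A)]}A,\qquad
   \Lambda_P^{\le w}=\Lambda_P\otimes_AA^{\le w}. \]
These simplicial $A$-modules have $\OO$-flat terms, and they have an
augmentation to $\OO$ which sends $P$ to $1$. We say that an augmented
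complex \emph{splits} if its augmentation has a section in $D(\OO)$,
that is, if $1\in H^0(Y,\OO)$ lifts to its $\HH^0$.

\begin{lemma}\label{lem:tors}
Let $P$ be a $W(A)$-torsor and $w\ge0$.
\begin{enumerate}
\item Multiplication by a local vertex of $P$ is a quasi-isomorphism
  $A^{\le w}\to\Lambda_P^{\le w}$.
\item $\Lambda_P^{\le w}$ splits if and only if $[P]$ maps to zero in
  $\HH^1(Y,W(A^{\le w}))$.
\end{enumerate}
\end{lemma}

\begin{proof}
On stalks, $\Lambda_P^{\le w}\simeq A^{\le w}\otimes_\ZZ\ZZ[P/W(A)]$,
which gives (i).

For (ii) we use the following description of hypercohomology
\cite{brown, jardine}. For a simplicial abelian sheaf $Q$, the group
$\HH^0(Y,Q)$ is the set $[*,Q]$ of maps from the point in the category
of simplicial sheaves of sets with stalkwise weak equivalences
inverted. Each such map is represented by a map to $Q$ from a
simplicial sheaf with contractible stalks. Now suppose that $Q$ is
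augmented to $\OO$ or to $\ZZ$, with fibre $Q^1$ over $1$. It follows
that $1$ lifts to $\HH^0(Y,Q)$ if and only if $[*,Q^1]\ne\emptyset$.

Let $P'$ be the torsor under $G=U(A^{\le w})$ induced by $P$. There are
natural maps
\[ (\Lambda_P^{\le w})^1\longleftarrow P'\longrightarrow\tilde G^1. \]
On a stalk, a vertex of $P$ gives compatible weak equivalences from $G$
to all three terms; for the first term this follows from (i). So both
maps are weak equivalences, and $\Lambda_P^{\le w}$ splits if and only
if $[P']=0$. Finally, $W(A^{\le w})$ is a direct factor of $G$ by Lemma
\ref{lem:typ}.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $\ell<p$, and let $P$ be a $W(A)$-torsor such that
$\Lambda_P^{\le1}$ splits. There are canonical classes
$c_r\in H^{p^r-\ell+1}(Y,Z_{p^r-\ell})$ for $r\ge1$, each defined when
the earlier ones vanish. The complex $\Lambda_P^{\le w}$ splits if and
only if $c_r=0$ for all $r$ with $p^r\le w$.
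\end{proposition}

\begin{proof}
Put $W_r=W(A^{\le p^r})$, and let $\lambda_r\in\HH^1(Y,W_r)$ be the
image of $[P]$. If $p^r\le w<p^{r+1}$ then $W(A^{\le w})=W_r$, so
$\Lambda_P^{\le w}$ splits if and only if $\lambda_r=0$. In particular
$\lambda_0=0$. For $r\ge1$ there is an exact sequence
\[ 0\to A(p^r)\to W_r\to W_{r-1}\to0. \]
The Artin--Hasse coordinates give a section of $W_r\to W_{r-1}$ as a
map of simplicial sheaves of sets. Hence this map is surjective on
$\HH^0$, and $\HH^1(Y,A(p^r))\to\HH^1(Y,W_r)$ is injective. If
$\lambda_{r-1}=0$, let $c_r$ be the unique preimage of $\lambda_r$. It
lies in the stated group by \eqref{eq:Z}.
\end{proof}

\begin{example}\label{ex:xi}
Let $\ell<p$, and let $\xi$ be an ordinary $T$-torsor. Let $R_\xi$ be
the invertible $R$-module with local generators $e_x$ for $x\in\xi$,
subject to $e_{x+t}=\exp(t)e_x$. The $W(A)$-torsor induced from $\xi$
by $\exp\colon T\to W(R)\to W(A)$ has $\Lambda_P=R_\xi\otimes_RA$.
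Thus $\Lambda_P^{\le w}\simeq K(R_\xi)^{\le w}$, where for any
$\Sigma$-module $L$ we put
\[ K(L)^{\le w}=K(L)\Big/\sum_{i+j>w}\mm^iL\otimes\wedge^jT. \]
By Lemma \ref{lem:tors}, the classes $\xi$ for which $K(R_\xi)^{\le w}$
splits form a subgroup of $H^1(Y,T)$.

If $w\ge\ell$ and $R_\xi$ is the reduction of an invertible
$\Sigma^{\le w}$-module $L$, then $K(L)^{\le w}\to\OO$ is a
quasi-isomorphism. So $L$ determines a splitting of
$K(R_\xi)^{\le w}$.
\end{example}

\section{The Comparison in All Degrees}

From now on $X\to S$ is an integral smooth morphism of fine log schemes
of characteristic $p$, of relative dimension $d\ge1$. We fix a lifting
$\tilde X'\to\tilde S$ of $X'\to S$, flat over $\ZZ/p^2$. Let
$F\colon X\to X'$ be the exact relative Frobenius and
$\pi\colon X'\to X$ the projection. We identify the \'etale sites of
$X$ and $X'$ through $F$ and omit $F_*$. We use the notation of Section
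2 with $Y=X'$ and $T=T_{X'/S}$.

We need the following results of \cite{Sch} on the indexed algebras
$\calA=\calA_X^{\mathrm{gp}}$ and $\calB=\calB_{X/S}$. Their parts of
index zero are $\OO_X$ and $\OO=\OO_{X'}$.

\begin{itemize}
\item[(S1)] $\calA$ is locally free of finite rank over $\calB$, and
  the inverse Cartier operator induces isomorphisms
  $\calB\otimes\Omega^i_{X'/S}\simeq
  \calH^i(\calA\otimes_{\OO_X}\Omega^\cdot_{X/S})$
  \cite[2.6, 2.10]{Sch}.
\item[(S2)] The local liftings of $F$ form a torsor $\calL$ under
  $\OO_X\otimes T$. Each $x\in\calL$ gives an $\OO$-linear section
  $\zeta_x$ of the Cartier operator $C$ on closed $1$-forms
  \cite[\S3.2, 3.6]{Sch}.
\item[(S3)] The Cartier transform $E\mapsto E'$ is an equivalence from
  the category $MIC^\calA_\ell$ of objects of $MIC^\calA_{PD}(X/S)$
  killed by $\Gamma_{>\ell}T$ to the category of indexed
  $\calB\otimes R$-modules. Its inverse is
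  \[ E=(\calA\otimes_{\OO_X}\calN)\otimes_{\calB\otimes R}E'. \]
  Here $\calN$ is an invertible $\OO_X\otimes R$-module with $R$-linear
  connection. It has local generators $e_x$, for $x\in\calL$, with
  \[ e_y=\exp(y-x)\,e_x,\qquad\nabla e_x=\zeta_x(\theta_0)\,e_x, \]
  where $\theta_0\in\Omega^1_{X'/S}\otimes T$ is the identity tensor.
  One has $d(y-x)=\zeta_y(\theta_0)-\zeta_x(\theta_0)$
  \cite[4.2, proof of 4.6, \S4.4]{Sch}.
\end{itemize}

For $\ell<p$, the objects of $MIC^\calA_\ell$ are simply the indexed
$\calA$-modules with an admissible integrable connection whose
$p$-curvature is nilpotent of level at most $\ell$. The sheaf of
indices is arbitrary. Statements about $\OO_X$-modules follow by
tensoring with $\calA$ and taking the part of index zero.

\begin{theorem}\label{thm:all}
Let $\ell\ge0$. There is a canonical $W(A)$-torsor $P$ on $X'$ such
that, with $\Lambda=\Lambda_P$, there are isomorphisms
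\[ \DR(E)\simeq E'\otimes^L_R\Lambda\otimes\omega[-d],\qquad
   \Hig(E')\simeq E'\otimes^L_RA\otimes\omega[-d] \]
in the derived category of $\calB$-modules, natural in
$E\in MIC^\calA_\ell$. The same holds in $D(R)$ for every $R$-module
$E'$, with $E=\calN\otimes_RE'$.
\end{theorem}

The second isomorphism comes from $K(R)\simeq A$. The rest of this
section proves the first.

\subsection{Reduction to a Single Complex}

Put $\Sb=\Sigma^{\le\ell+d}$ and $M=\DR(\calN)$.

\begin{lemma}\label{lem:local}
Let $B$ be $R$ or $\Sb$, let $\theta\in\Omega^1_{X'/S}\otimes B$ have
only positive weights, and let $x\in\calL$. Then
\[ \wedge^\cdot\zeta_x\colon
  (\Omega^\cdot_{X'/S}\otimes B,\ \theta\wedge)\to
  (\Omega^\cdot_{X/S}\otimes B,\ d+\zeta_x(\theta)\wedge) \]
is locally a $B$-linear homotopy equivalence. The same holds over
$\calB\otimes B$, with $\calB\otimes\Omega^\cdot_{X'/S}$ and
$\calA\otimes_{\OO_X}\Omega^\cdot_{X/S}$ in place of
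$\Omega^\cdot_{X'/S}$ and $\Omega^\cdot_{X/S}$.
\end{lemma}

\begin{proof}
The first assertion is the index zero part of the second. For
$\theta=0$, (S1) shows that the cone is a bounded exact complex of
locally free modules of finite rank. So locally it has a contraction
$s$, which we may take to preserve weights. For general $\theta$, the
differential $\delta$ of the cone changes by a map which raises
weights. Hence the null-homotopic chain map $\delta s+s\delta$ is
unipotent, and the cone is contractible.
\end{proof}

Thus $M$ is locally homotopy equivalent to a bounded complex of free
$R$-modules. Moreover $\Hig(E')$ maps locally by compatible
quasi-isomorphisms to both sides of the natural map
$E'\otimes_RM\to\DR(E)$. Therefore
\[ \DR(E)\simeq E'\otimes_RM\simeq E'\otimes^L_RM. \]
It remains to construct $P$ and an isomorphism
$M\simeq\Lambda\otimes\omega[-d]$ in $D(R)$.

\subsection{Construction of the Torsor}

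Extend $d$, $C$ and $\zeta_x$ linearly over $\Sb$, and define an
additive map
\[ \varphi\colon\Omega^1_{X/S}\otimes\Sb\to\Omega^1_{X'/S}\otimes\Sb,
  \qquad\gamma\otimes s\mapsto\pi^*\gamma\otimes s^p. \]
It multiplies weights by $p$. For $x\in\calL$ put
\[ \theta_x=\sum_{k\ge0}(\varphi\zeta_x)^k(\theta_0),\qquad
   \eta_x=\zeta_x(\theta_x). \]
The connection $d+\eta_x$ is a truncated form of the local splitting
module of \cite{OV, Sch}. The form $\eta_x$ is closed, its weights are
powers of $p$, and $(C-\varphi)\eta_x=\theta_0$. Since $s^p=0$ in $R$
for $s\in\mm$, its image in $\Omega^1_{X/S}\otimes R$ is
$\zeta_x(\theta_0)$.

For $x,y\in\calL$, let $G_{xy}$ be the sheaf of
$u\in W(\OO_X\otimes\Sb)$ such that
\[ \dlog u=\eta_y-\eta_x,\qquad u\equiv1+(y-x)\pmod{\mm^2}. \]
Clearly $G_{xy}G_{yz}\subseteq G_{xz}$.

\begin{lemma}\label{lem:AH}
The sheaf $G_{xy}$ has sections locally.
\end{lemma}

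\begin{proof}
For $a\in\OO_X\otimes\Sb$ we have $C(a^{p-1}da)=\varphi(da)$. Indeed,
both sides are additive in $a$, and for $a=f\otimes s$ this is the
formula $C(f^{p-1}df)=\pi^*df$. Multiplying by $p$th powers gives
$C(a^{p^k-1}da)=\varphi(a^{p^{k-1}-1}da)$ for $k\ge1$. So if $a$ has
positive weight, then $C-\varphi$ kills
\[ \dlog\AH(a)=\sum_{k\ge0}a^{p^k-1}da. \]

Now let $\gamma$ be a closed form killed by $C-\varphi$ whose weights
are powers of $p$, the least being $p^r$. Its component of weight $p^r$
is killed by $C$, so it is locally $da_r$ with $a_r$ of weight $p^r$.
Then $\gamma-\dlog\AH(a_r)$ has the same properties, with weights at
least $p^{r+1}$. Start with $\gamma=\eta_y-\eta_x$ and $a_0=y-x$. After
finitely many steps we obtain $u=\prod_r\AH(a_r)\in G_{xy}$.
\end{proof}

Two sections of $G_{xy}$ differ by a unit killed by $d$, hence by an
element of $W(\Sb)\cap(1+\mm^2)$. Thus
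$L_{xy}=\Sb u\subseteq\OO_X\otimes\Sb$ is an invertible $\Sb$-module
which does not depend on $u\in G_{xy}$. Denote by $\bar v$ the image of
$v$ in $\OO_X\otimes R$. There are $\Sb$-linear maps, compatible with
multiplication,
\[ \alpha\colon L_{xy}\to R,\quad v\mapsto\bar v\exp(x-y),\qquad
   \beta\colon L_{xy}\to\OO,\quad v\mapsto v\bmod\mm. \]
The first lands in $R$ because $\bar v\exp(x-y)$ is killed by $d$. For
$u\in G_{xy}$ we have $\beta(u)=1$, and $\alpha(u)\in W(R)$ by Lemma
\ref{lem:typ}. If $\ell<p$, then $\alpha(u)=1$.

Let $Q_\bullet=(Q_x)_{x\in\calL}$ be a family of complexes with
associative unital actions $L_{xy}\otimes Q_y\to Q_x$. Define a
simplicial complex of $R$-modules by sheafifying
\[ \BAR(Q_\bullet)_n=\bigoplus_{x_0,\dots,x_n\in\calL}
  R\otimes L_{x_0x_1}\otimes\dots\otimes L_{x_{n-1}x_n}
  \otimes Q_{x_n}. \]
The faces multiply adjacent factors, using $\alpha$ for the first face,
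and the degeneracies insert $1\in L_{xx}$.

Take $Q_x=\OO$, with the action given by $\beta$. Then $\BAR(\OO)_n$ is
a module over $R\otimes\Sb^{\otimes n}$, and we let $\Lambda_n$ be its
extension of scalars to $A_n$. Let $P_n$ be the union, over
$(x_0,\dots,x_n)\in\calL^{n+1}$, of the orbits
\[ W(A_n)\cdot(1\otimes u_1\otimes\dots\otimes u_n)\subseteq\Lambda_n,
  \qquad u_i\in G_{x_{i-1}x_i}. \]
These orbits are free and independent of the $u_i$, and $P$ is stable
under faces and degeneracies. The quotient $P/W(A)=\calL^{\bullet+1}$
has contractible stalks. So $P$ is a $W(A)$-torsor, and
$\Lambda=\Lambda_P$.

\subsection{Proof of the Comparison}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $M_x=(\Omega^\cdot_{X/S}\otimes\Sb,\ d+\eta_x\wedge)$.
Multiplication by $v\in L_{xy}$ is a chain map $M_y\to M_x$. Define
chain maps
\[ \rho_x\colon M_x\to M,\qquad\kappa_x\colon M_x\to\omega[-d] \]
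as follows: $\rho_x(\gamma)=\bar\gamma e_x$, and $\kappa_x$ is
reduction modulo $\mm$ followed by the Cartier operator in degree $d$.
Then $\rho_x(v\gamma)=\alpha(v)\rho_y(\gamma)$ and
$\kappa_x(v\gamma)=\beta(v)\kappa_y(\gamma)$. We obtain $R$-linear maps
of total complexes
\[ M\overset{\rho}{\longleftarrow}\BAR(M_\bullet)
   \overset{\kappa}{\longrightarrow}\Lambda\otimes\omega[-d]. \]

We check on stalks that both are quasi-isomorphisms. Fix $x\in\calL$.
The summands with all $x_i=x$ form the usual bar complex
$B(R,\Sb,M_x)$. In degree $j$ we have
$M_y^j=L_{yx}\otimes\Omega^j_{X/S}$. So the usual extra degeneracy
shows that both $\BAR(M^j_\bullet)$ and $B(R,\Sb,M^j_x)$ resolve
$R\otimes\Omega^j_{X/S}\simeq M^j$. Thus $\rho$ is a quasi-isomorphism,
and so is the inclusion of $B(R,\Sb,M_x)$. By Lemma \ref{lem:tors}(i),
it remains to treat the restriction
\[ \kappa\colon B(R,\Sb,M_x)\to A\otimes\omega[-d]. \]

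By Lemma \ref{lem:local} we may replace $M_x$ by the Koszul complex on
the components of $\theta_x$. Since $\theta_x\equiv\theta_0$ modulo
$\mm^2$, these components are obtained from those of $\theta_0$ by an
invertible matrix over $\Sb$. So this Koszul complex is isomorphic to
$K(\Sb)\otimes\omega[-d]$, by a map which is the identity in degree
$d$. We are reduced to the graded map
\[ B(R,\Sb,K(\Sb))\to B(R,\Sb,\OO)\to A. \]
In weights at most $\ell+d$, the map $K(\Sb)\to\OO$ is a
quasi-isomorphism and the second arrow is an isomorphism. In larger
weights the target is zero, and the source is acyclic because it is
quasi-isomorphic to $K(R)$.
\end{proof}

\begin{remark}\label{rem:p}
For $\ell\ge p$ the twist already affects cohomology sheaves. Take
$\ell=p$. Then $\calH^0(A)=R/TR=\OO\oplus\pi^*F^*T$. The elements
$x\in\calL$ give generators $[x]$ of $\calH^0(\Lambda)$, with
\[ [x]=\alpha(u)[y]=(1-\pi^*(y-x))[y]\qquad(u\in G_{xy}). \]
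So the $R$-modules $\calH^d(\DR(\calN))$ and $\calH^d(\Hig(R))$ are
isomorphic only if $\pi^*\calL$ is trivial. For a smooth variety over a
perfect field this means that $F$ lifts, and then Lemma \ref{lem:local}
gives the untwisted comparison in all degrees and at all levels. We
therefore assume $\ell<p$ from now on.
\end{remark}

\section{The Range of the Untwisted Comparison}

The image of $1\otimes u_1\otimes\dots\otimes u_n$ in $\Lambda^{\le1}$
does not depend on the $u_i\in G_{x_{i-1}x_i}$. Since $\alpha(u_1)=1$,
these images define a simplicial map
$\calL^{\bullet+1}\to\Lambda^{\le1}$ over $1\in\OO$. Hence
$\Lambda^{\le1}$ splits, and Proposition \ref{prop:gap} provides
classes $c_r$.

\begin{definition}
The \emph{height} $r_\ell$ of the lifting at level $\ell$ is the least
$r\ge1$ with $c_r\ne0$, or $\infty$ if there is none.
\end{definition}

If $r_\ell=r$ is finite, then $H^{p^r-\ell+1}(X',Z_{p^r-\ell})\ne0$. In
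particular $p^r\le\ell+d$. We write $\check R$ for the $\OO$-linear
dual of $R$.

\begin{theorem}\label{thm:range}
For $0\le\ell<p$ and $m\ge0$, the following are equivalent.
\begin{enumerate}
\item $\ell+m<p^{r_\ell}$.
\item For every integer $a$ there is an isomorphism
  \[ \tau_{[a,a+m]}\DR(E)\simeq\tau_{[a,a+m]}\Hig(E') \]
  in the derived category of $\calB$-modules, natural in
  $E\in MIC^\calA_\ell$.
\item $\tau_{\le m}\DR(\calN\otimes_R\check R)$ and
  $\tau_{\le m}\Hig(\check R)$ are isomorphic in $D(\OO_{X'})$.
\item $\tau_{\ge d-m}\DR(\calN)$ and $\tau_{\ge d-m}\Hig(R)$ are
  isomorphic in $D(\OO_{X'})$.
\end{enumerate}
In particular, $\DR(E)\simeq\Hig(E')$ for all $E\in MIC^\calA_\ell$ if
and only if $r_\ell=\infty$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:tors}(i) gives $\calH^0(\Lambda)=\OO$ and
$\Lambda^{\le\ell+m}\simeq\tau_{\ge-m}\Lambda$. So by Proposition
\ref{prop:gap}, (i) says that $\tau_{\ge-m}\Lambda$ splits.

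The shuffle product $A\otimes\Lambda\to\Lambda$ is $R$-linear through
the first factor. By Theorem \ref{thm:all} it induces a natural map
\[ \mu\colon\Hig(E')\otimes^L\Lambda\to\DR(E). \]
On stalks, $\mu$ is the action of $K(R)$ on $K(E')\otimes\omega[-d]$.
In particular, multiplication by $1\in\calH^0(\Lambda)$ is an
isomorphism on all cohomology sheaves.

Assume (i). Pull back $\Lambda\to\tau_{\ge-m}\Lambda$ along a
splitting. This gives a map $\Pi\to\Lambda$ and a distinguished
triangle
\[ \tau_{<-m}\Lambda\to\Pi\to\OO\to. \]
Put $H=\tau_{\le a+m}\Hig(E')$, and consider the maps
\[ H\longleftarrow H\otimes^L\Pi\overset{\mu}{\longrightarrow}\DR(E). \]
The complex $H\otimes^L\tau_{<-m}\Lambda$ lies in degrees less than
$a$. So the left map is an isomorphism on $\calH^j$ for $j\ge a$, with
inverse multiplication by $1\in\calH^0(\Pi)$. The right map is
therefore an isomorphism on $\calH^j$ for $a\le j\le a+m$. Applying
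$\tau_{[a,a+m]}$ gives (ii).

To deduce (iii) and (iv) from (ii), take $E'=\calB\otimes\check R$ or
$E'=\calB\otimes R$, and pass to index zero.

The complex $\Hig(R)$ is the direct sum of its shifted cohomology
sheaves. So (iv) implies the same for $\tau_{\ge-m}\Lambda$, which
gives (i).

Finally assume (iii), and put $H=\tau_{\le m}\Hig(\check R)$. The
complex $\Hig(\check R)$ is dual to $K(R)$. Hence $H$ is the direct sum
of its shifted cohomology sheaves, which are locally free, and
$\calH^0(H)=\OO$. By (iii) there is a map
$\tau_{\le m}\DR(\calN\otimes_R\check R)\to\OO$ which is an isomorphism
on $\calH^0$. Since $H\otimes^L\Lambda$ lies in degrees at most $m$, we
can compose this map with $\mu$. By adjunction we get
\[ \tau_{\ge-m}\Lambda\to R\mathscr{H}om(H,\OO). \]
On stalks, and up to a unit, the induced map on cohomology comes from
the pairing
\[ (\check R\otimes\Omega^i_{X'/S})\otimes(R\otimes\wedge^iT)
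   \to\check R\to\OO \]
given by contraction and evaluation at $1$. This is the duality between
$\Hig(\check R)$ and $K(R)$, so our map is an isomorphism. Its target
is the direct sum of its shifted cohomology sheaves, and (i) follows.
\end{proof}

\begin{corollary}\label{cor:num}
Suppose that the scheme underlying $S$ is the spectrum of a field, over
which $X'$ is proper. Let $E'=R\otimes\omega^{-1}$ and
$E=\calN\otimes_RE'$. Then
\[ \dim\HH^d(X',\DR(E))\le\dim\HH^d(X',\Hig(E')), \]
with equality if and only if $r_\ell=\infty$.
\end{corollary}

\begin{proof}
The two spaces are $\HH^0(X',\Lambda)$ and $\HH^0(X',A)$. The complexes
$\Lambda$ and $A$ have isomorphic cohomology sheaves, and the
hypercohomology spectral sequence of $A$ degenerates. This gives the
inequality. If equality holds, then all of $H^0(X',\calH^0(\Lambda))$
survives in the spectral sequence of $\Lambda$, so $\Lambda$ splits.
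The converse is part of Theorem \ref{thm:range}.
\end{proof}

\section{Computation of Heights}

\subsection{Frobenius Split Schemes}

Petrov \cite{petrov2} decomposes the de Rham complex of an $F$-split
variety by first pulling it back along Frobenius, a step which he
credits also to Bhatt and Vologodsky. With coefficients, the same step
leaves a linear problem about the torsor $\calL$. We apply Example
\ref{ex:xi} on $X$ to the bundle $F^*T$, so that $R_\calL=\calN$.

\begin{proposition}\label{prop:split}
Suppose that $\OO_{X'}\to\OO_X$ has an $\OO_{X'}$-linear retraction.
Then $w<p^{r_\ell}$ if and only if $K(R_\calL)^{\le w}$ splits on $X$.
\end{proposition}

\begin{proof}
The retraction shows that $\Lambda^{\le w}$ splits if and only if
$F^*\Lambda^{\le w}$ does. Using the inclusions
$L_{xy}\subseteq F^*\Sb$, define
\[ F^*\Lambda\to\calN\otimes_{F^*R}F^*A,\qquad
  b\otimes v_1\otimes\dots\otimes v_n\mapsto
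  be_{x_0}\otimes v_1\otimes\dots\otimes v_n. \]
This map is simplicial because $\alpha(v_1)e_{x_1}=\bar v_1e_{x_0}$. By
Lemma \ref{lem:tors}(i), it induces an isomorphism
$F^*\Lambda^{\le w}\simeq K(R_\calL)^{\le w}$ compatible with the
augmentations.
\end{proof}

In our examples the torsor has the following form. On a scheme $Y$ of
characteristic $p$, consider an exact sequence of vector bundles
\[ 0\to T\to V\overset{\phi}{\longrightarrow}Q\to0 \]
with $Q$ invertible. Let $a\in H^0(Y,Q)$ and $\xi=\phi^{-1}(a)$. For
$-1\le j\le\infty$, let
\[ \Theta_j=S^{\le j}V\otimes S^\cdot Q\otimes\wedge^\cdot V \]
be the Koszul complex of $v\mapsto v\otimes1-1\otimes\phi(v)$, with $V$
and $Q$ of weight one. Let $\partial$ be the derivation from
$S^\cdot V\otimes S^\cdot Q$ to $S^\cdot V\otimes S^\cdot Q\otimes Q$
given by $\phi$ on $V$ and by the identity on $Q$. It kills
$v\otimes1-1\otimes\phi(v)$, so $\partial-a$ defines a chain map
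$\Theta_\ell\to\Theta_{\ell-1}\otimes Q$. We embed $R_\xi$ in
$S^{\le\ell}V$ by $e_v\mapsto\exp(v)$.

\begin{lemma}\label{lem:model}
There is a distinguished triangle
\[ K(R_\xi)\to\Theta_\ell\xrightarrow{\partial-a}
   \Theta_{\ell-1}\otimes Q\to. \]
If $a^p$ lies in the image of
$H^0(Y,V^{\otimes\ell}\otimes Q^{p-\ell})\to H^0(Y,Q^p)$, then
$K(R_\xi)$ splits.
\end{lemma}

\begin{proof}
Locally $V=T\oplus\OO v$, and $v-\phi(v)$ is, up to sign, a monic
linear polynomial in the variable $\phi(v)$. So the inclusion
$S^{\le j}V\otimes\wedge^\cdot T\to\Theta_j$ is a quasi-isomorphism.
The triangle is now obtained by applying $K$ to the sequence
\[ 0\to R_\xi\to S^{\le\ell}V\xrightarrow{\partial-a}
   S^{\le\ell-1}V\otimes Q\to0. \]
This sequence is exact. Indeed, multiplying by the exponential of a
local section of $\xi$ reduces us to $a=0$, and then exactness holds
because $\ell<p$.

For the last assertion let $u=\sum_{j<p}a^j/j!\in H^0(Y,S^\cdot Q)$.
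Then
\[ (\partial-a)u=-a^p/(p-1)!\in H^0(Y,Q^{p-1}\otimes Q). \]
Replacing a factor $\phi(v)$ by $v$ changes a section by a Koszul
boundary. By hypothesis we can do this globally $\ell$ times, and the
result is zero in $\Theta_{\ell-1}\otimes Q$. So the class of $u$ comes
from $\HH^0(Y,K(R_\xi))$, and its augmentation is $1$.
\end{proof}

\subsection{Projective Space with a Smooth Divisor}

Let $k$ be a perfect field, and let $\sigma$ be the Frobenius of
$W_2(k)$. Let $\tilde f\in W_2(k)[y_0,\dots,y_n]$ be homogeneous of
degree $e$ prime to $p$, and suppose that its reduction $f$ defines a
smooth hypersurface. Let $X$ be $\mathbb{P}^n_k$ with the log structure
of this divisor, and define $\tilde X'$ by $\tilde f^\sigma$. Put
$f_i=\partial f/\partial y_i$ and
\[ J=(f_0,\dots,f_n),\qquad
  \Delta=\frac{\tilde f(y)^p-\tilde f^\sigma(y^p)}{p}
  \in k[y_0,\dots,y_n]. \]

\begin{theorem}\label{thm:hyp}
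For $0\le\ell<p$, we have $r_\ell=\infty$ if $\Delta\in J^\ell$, and
$r_\ell=1$ otherwise.
\end{theorem}

\begin{proof}
Since $p\nmid e$, the Euler sequence identifies the log tangent sheaf
of $X$ with the kernel of $(f_i)\colon\OO(1)^{n+1}\to\OO(e)$. So $F^*T$
is the kernel of
\[ \phi=(f_i^p)\colon V=\OO(p)^{n+1}\to Q=\OO(pe). \]
A local section $\delta$ of $V$ defines a lifting
$y_i\mapsto y_i^p+p\delta_i$ of Frobenius. This lifting pulls
$\tilde f^\sigma$ back to $\tilde f^p$ exactly when
$\phi(\delta)=\Delta$, and it is then a morphism of log schemes. We get
an isomorphism of torsors $\phi^{-1}(\Delta)\simeq\calL$. Projective
space is Frobenius split, so Proposition \ref{prop:split} applies.

Put $I=(f_0^p,\dots,f_n^p)$. The Frobenius of $k[y]$ is faithfully
flat, so $\Delta\in J^\ell$ if and only if $\Delta^p\in I^\ell$. In
that case $K(R_\calL)$ splits by Lemma \ref{lem:model}, and
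$r_\ell=\infty$.

Conversely, suppose that $r_\ell>1$, so that $K(R_\calL)^{\le p}$
splits. A splitting gives a class in $\HH^0(\Theta_\ell^{\le p})$ with
constant term $1$, which $\partial-\Delta$ maps to zero in
$\HH^0(\Theta_{\ell-1}^{\le p-1}\otimes Q)$. The terms of these
complexes are sums of sheaves $\OO(j)$ with $j\ge0$, so they have no
higher cohomology. Thus our class is represented by a global section
$u$ of $S^\cdot V\otimes S^\cdot Q$, and $(\partial-\Delta)u$ is the
boundary of a global section in $\Theta_{\ell-1}^{\le p-1}\otimes Q$.

The substitution $v\mapsto\phi(v)$ commutes with $\partial$, kills
Koszul boundaries, and sends global sections of
$S^{\ge\ell}V\otimes S^\cdot Q$ into $I^\ell$. Let $u_j\in H^0(Q^j)$ be
the components of the image of $u$. Then
\[ u_0=1,\qquad ju_j\equiv\Delta u_{j-1}\pmod{I^\ell}
   \quad(1\le j\le p). \]
Hence $u_{p-1}\equiv\Delta^{p-1}/(p-1)!$, and the case $j=p$ gives
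$\Delta^p\in I^\ell$.
\end{proof}

\begin{example}
If $\tilde f=\sum y_i^e$, then $\Delta\in J^p$. So the comparison holds
in all degrees, for every $n$ and every $\ell<p$.

The height depends on the lifting. Let $1\le\ell<p$, $n=p+1-\ell$ and
$e=(p+1)^2$, and put $g=(y_0^\ell y_1\cdots y_n)^{p+1}$. Replacing
$\tilde f$ by $\tilde f+pg$ replaces $\Delta$ by $\Delta-g^p$. Since
$J$ is generated by the $y_i^{p(p+2)}$, the monomial $g^p$ lies in
$J^{\ell-1}$ but not in $J^\ell$. For the new lifting,
$r_{\ell-1}=\infty$ and $r_\ell=1$.
\end{example}

\subsection{Families of Prescribed Height}

\begin{theorem}\label{thm:values}
Let $1\le\ell<p$ and $r\ge1$. There are a smooth $\Fp$-scheme $S$ with
trivial log structure, an integral smooth morphism $X\to S$ of relative
dimension $p^r-\ell$, and a lifting of $X'\to S$, such that
\[ r_j=\infty\quad(0\le j<\ell),\qquad r_j=r\quad(\ell\le j<p). \]
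\end{theorem}

As in \cite{petrov1}, we approximate a classifying stack. Put $q=p^r$
and $n=q-\ell$. Let $Y=\mathbb{A}^{n+1}_{\Fp}\setminus\{0\}$, with
coordinates $x_0,\dots,x_n$, and let $T$ be the kernel of
\[ \phi=(x_i^p)\colon V=\OO^{n+1}\to Q=\OO z. \]
Let $G=U(\Sigma^{\le q-1})$, a smooth group scheme over $Y$. It acts by
multiplication on the total space $\mathbb{E}$ of
$(\Sigma^{\le q-1})^{n+2}$. Let $\mathbb{E}^\circ$ be the open set on
which some coordinate is a unit. Its complement has codimension $n+2$.
Where a given coordinate is a unit, the action has a slice, defined by
requiring that coordinate to be a scalar. So $S=\mathbb{E}^\circ/G$ is
a smooth scheme over $Y$. The same construction over $\ZZ/p^2$ gives a
lifting $\tilde S$.

The component of weight one is a homomorphism $G\to T$. Let $\xi$ be
the $T$-torsor on $BG$ induced by the universal $G$-torsor. We also
write $\xi$ for its pullback to $S$.

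\begin{lemma}\label{lem:nonsplit}
At level $\ell$, the complex $K(R_\xi)=K(R_\xi)^{\le q}$ does not split
on $S$.
\end{lemma}

\begin{proof}
Suppose that it splits.

\emph{Step 1: passage to $BG$.} The complex consists of vector bundles
in degrees $[-n,0]$. Local cohomology of vector bundles along
$\mathbb{E}\setminus\mathbb{E}^\circ$ vanishes in degrees at most
$n+1$. So the splitting extends to $[\mathbb{E}/G]$. Restricting to the
zero section, we get a splitting $s\in\HH^0(BG,K(R_\xi))$. This group
is the hypercohomology on $Y$ of a Hochschild complex. It is graded by
the action of $\Gm$ which scales $T$, and we replace $s$ by its
invariant component.

\emph{Step 2: the multilinear part of $s$.} Let
$N=\Fp[\epsilon_1,\dots,\epsilon_q]/(\epsilon_1^2,\dots,\epsilon_q^2)$.
Over $Y_N$ there is a homomorphism
\[ T^q\to U(\Sigma^{\le q}),\qquad
  (t_i)\mapsto\prod_i(1+\epsilon_it_i), \]
whose image in $U(R)$ is $\exp(\sum\epsilon_it_i)$. It defines a map
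$b\colon B(T^q)_N\to BG$ and an invertible $\Sigma^{\le q}$-module $L$
which lifts $b^*R_\xi$. As in Example \ref{ex:xi}, $L$ determines a
splitting $s'$ of $b^*K(R_\xi)$. We claim that $s'=b^*s$.

Both splittings are invariant under the group $\Gm$ of Step 1. They are
also invariant under the group $\Gm^q$ which scales $t_i$ and
$\epsilon_i$ inversely. Their difference comes from the kernel of the
augmentation. By \eqref{eq:Z}, this kernel has a finite filtration
whose quotients are acyclic or quasi-isomorphic to $Z_i[i]$, of weight
$\ell+i$ and with trivial action of $T^q$.

In the Hochschild complex of $T$, the constant cochains form a complex
quasi-isomorphic to $\OO$, and the linear cochains form one
quasi-isomorphic to $\check T[-1]$. By the K\"unneth formula, the
$\Gm^q$-invariant part of the Hochschild complex of $T^q$ over $Y_N$ is
therefore
\[ \bigoplus_{I\subseteq\{1,\dots,q\}}
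   \Bigl(\prod_{k\in I}\epsilon_k\Bigr)\check T^{\otimes I}[-|I|]. \]
After tensoring with $Z_i[i]$, invariance under $\Gm$ forces
$|I|=\ell+i$. What remains is a sheaf placed in degree $\ell\ge1$, so
its $\HH^0$ vanishes. This proves the claim.

\emph{Step 3: specialization.} Let $\sigma_j\in N$ be the elementary
symmetric functions. They satisfy
$\sigma_i\sigma_j=\binom{i+j}{i}\sigma_{i+j}$. Since $q$ is a power of
$p$, the elements $\sigma_0,\dots,\sigma_{q-1}$ span a subring $N_0$,
and $\sigma_q\notin N_0$.

Let $h=\phi^{-1}(z)$, a $T$-torsor on $Y$. Through the diagonal
$T\to T^q$ it defines a map $Y_N\to B(T^q)_N$, and we pull everything
back along this map. Then $L$ becomes the $\Sigma\otimes N$-submodule
of $S^{\le q}V\otimes N$ generated by
\[ \prod_i(1+\epsilon_iv)=\sum_{j\le q}\sigma_jv^j\qquad(v\in h), \]
and $R_\xi$ becomes its image in $S^{\le\ell}V\otimes N$. So our
splitting has an image $\gamma\in\HH^0(Y,\Theta_\ell^{\le q})\otimes N$.
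We compute $\gamma$ in two ways.

The map $Y_N\to BG$ classifies the torsor induced from $h$ by
$t\mapsto\sum_{j<q}\sigma_jt^j$. It is defined over $N_0$, and so is
the embedding of $R_\xi$. Since $\gamma$ comes from $s$, it lies in
$\HH^0(Y,\Theta_\ell^{\le q})\otimes N_0$.

On the other hand, $\gamma$ comes from $s'$, through the maps
\[ K(L)^{\le q}\to\Theta_\infty^{\le q}\otimes N
   \to\Theta_\ell^{\le q}\otimes N. \]
The substitution $v\mapsto\phi(v)$ is a quasi-isomorphism
$\Theta_\infty\to\OO[z]$. It kills $T$, so on $K(L)^{\le q}$ it is the
augmentation multiplied by $\sum_j\sigma_jz^j$. Hence
$\gamma=\sum_{j\le q}[z^j]\otimes\sigma_j$. As $\sigma_q\notin N_0$, we
conclude that $[z^q]=0$ in $\HH^0(Y,\Theta_\ell(q))$.

\emph{Step 4: the class $[z^q]$ is nonzero.} We have
$\Theta_\ell\simeq S^{\le\ell}V\otimes^L_{S^\cdot V}\OO[z]$. Compute
this with the minimal graded free resolution of
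$\Fp[v_0,\dots,v_n]/(v_0,\dots,v_n)^{\ell+1}$. For $i\ge1$, the $i$th
term of that resolution is generated in weights at least $\ell+i$.
Since $q=\ell+n$, we find that $\Theta_\ell(q)$ is quasi-isomorphic to
a complex of finite free $\OO_Y$-modules
\[ F_n\to\dots\to F_1\to F_0=\OO z^q, \]
whose last map has entries in the ideal $(x_0,\dots,x_n)$. Now
$H^0(Y,\OO)=\Fp[x_0,\dots,x_n]$, and $H^j(Y,\OO)=0$ for $0<j<n$. So the
kernel of $H^0(Y,F_0)\to\HH^0(Y,F_\cdot)$ is the image of $H^0(Y,F_1)$.
This image does not contain $z^q$, which contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Let $X$ be $\mathbb{A}^n_S$, with coordinates $y_1,\dots,y_n$ and with
the log structure of the divisor $\sum_{i=0}^nx_iy_i=0$, where $y_0=1$.
This divisor is smooth over $S$. The log structure of $X'$ is given by
$\sum x_i^py_i'=0$, and the same equation defines a first lifting over
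$\tilde S$. The map
\[ \delta\mapsto\sum_{i\ge1}(\delta_i-y_i'\delta_0)\,
   \partial/\partial y_i' \]
identifies the pullback of $T$ with $T_{X'/S}$.

Use the liftings $y_i'\mapsto(y_i^p+p\delta_i)/(1+p\delta_0)$ of
Frobenius. As in Theorem \ref{thm:hyp}, they identify the torsor
$\calL_0$ of the first lifting with $\phi^{-1}(\Delta z)$, where
\[ p\Delta=\Bigl(\sum x_iy_i\Bigr)^p-\sum x_i^py_i^p. \]
Since $\Delta^p\in(x_0^p,\dots,x_n^p)^p$, Lemma \ref{lem:model} shows
that $K(R_{\calL_0})$ splits at every level less than $p$.

The sheaf of automorphisms of the first lifting is $T_{X'/S}$
\cite[3.14]{kato}, and it acts on $\calL_0$ by translation. Twist the
lifting by the pullback of $\xi$. The torsor of the new lifting is
$\calL=\calL_0+\xi_X$. The scheme $\mathbb{A}^n_S$ is Frobenius split
relative to $S$. So by Proposition \ref{prop:split} and the subgroup
property in Example \ref{ex:xi}, $w<p^{r_j}$ if and only if
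$K(R_\xi)^{\le w}$, formed at level $j$, splits on $X$. Since
$\mathbb{A}^n_S\to S$ has a section, this holds if and only if it
splits on $S$.

Push out the $G$-torsor $\mathbb{E}^\circ\to S$ along the projection
$G\to W(\Sigma^{\le q-1})$ of Lemma \ref{lem:typ}. Modulo $\mm^p$, this
projection is the exponential of the component of weight one. So we get
an invertible $\Sigma^{\le q-1}$-module which lifts $R_\xi$, and
$r_j\ge r$ for all $j<p$ by Example \ref{ex:xi}.

If $j<\ell$, then $j+n<p^r$, and so $r_j=\infty$. If $j\ge\ell$, a
splitting of $K(R_\xi)^{\le q}$ at level $j$ would give one at level
$\ell$, contrary to Lemma \ref{lem:nonsplit}. So $r_j=r$.
\end{proof}

\end{document}
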